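\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.8cm,right=2.8cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{Gowers' Ramsey theorem for arbitrary operations is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gowers' theorem for $\FIN_k$ when the tetris operation is replaced by arbitrary self-maps of $\{0,1,\ldots,k\}$ that fix $0$. We prove that no algorithm decides whether a given finite list of expressions $f(b_i)+g(b_j)$ can be made monochromatic along a block sequence, for every finite coloring. The problem is $\Pi^0_2$-complete for finite block sequences and $\Pi^1_2$-complete for infinite ones. We also show that, in contrast with the theorems of Gowers, Barto\v{s}ov\'{a}--Kwiatkowska, and Lupini, the finitary statement can hold while the infinitary one fails, a true statement need not be witnessed by an ultrafilter, and the associated Ramsey numbers need not be primitive recursive.
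\end{abstract}

\maketitle

\section{Introduction}

Let $\FIN_k$ be the set of finitely supported functions $b:\omega\to\{0,1,\ldots,k\}$ that attain the value $k$. A sequence $(b_n)$ in $\FIN_k$ is a \emph{block sequence} if the support of each term lies entirely below the support of the next. Gowers \cite{Gowers} proved that every finite coloring of $\FIN_k$ is constant on all the elements of $\FIN_k$ that can be built from some infinite block sequence by sums and by the \emph{tetris operation}, which lowers every nonzero value by one. The case $k=1$ is Hindman's theorem \cite{Hindman}.

Much of the later work asks which other operations can be allowed. Barto\v{s}ov\'{a} and Kwiatkowska \cite{BK} proved the finitary version of Gowers' theorem for the \emph{generalized tetris operations}, which are induced by nondecreasing surjections $\{0,\ldots,k\}\to\{0,\ldots,j\}$. They asked whether the infinitary version holds too. Lupini \cite{Lupini} showed that it does, by constructing a suitable ultrafilter. General frameworks for such results were developed by Farah, Hindman, and McLeod \cite{FHM}, Lupini \cite{Lupini2}, Solecki \cite{Solecki}, and Barrett \cite{Barrett}. Agostini and Colla \cite{AC} characterized the finite monoids all of whose actions satisfy a theorem of this kind.

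One may therefore hope for an analog of Rado's theorem \cite{Rado}: a criterion that tells, for any finite list of expressions built from sums and operations, whether it can always be made monochromatic. In this paper we show that no effective criterion exists, and we determine the exact complexity of the problem. Sums of two terms are enough for this.

We write $\mathbb N=\omega\setminus\{0\}$. We let $\FIN_{\le k}$ be the set of all finitely supported functions $\omega\to\{0,\ldots,k\}$, including the zero function. An \emph{operation} is a map $f:\{0,\ldots,k\}\to\{0,\ldots,k\}$ with $f(0)=0$. It acts by $f(b)=f\circ b$. A \emph{pattern} consists of an integer $k\ge1$ and a nonempty set $P$ of pairs of operations. For a finite or infinite block sequence $(b_n)$ in $\FIN_k$ we put
\[
P(b_n)=\{f(b_i)+g(b_j):(f,g)\in P,\ i<j\}.
\]
We say that $P$ is \emph{Ramsey} if for every finite coloring of $\FIN_{\le k}$ there is an infinite block sequence $(b_n)$ in $\FIN_k$ such that $P(b_n)$ is monochromatic.

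Let $G_P(r,\ell)$ be the least $n$, if there is one, such that for every $r$-coloring there is a block sequence $(b_0,\ldots,b_{\ell-1})$ in $\FIN_k$, supported below $n$, with $P(b_0,\ldots,b_{\ell-1})$ monochromatic. We say that $P$ is \emph{finitely Ramsey} if $G_P(r,\ell)$ exists for all $r$ and $\ell$. By compactness this means that every finite coloring admits such block sequences of every finite length. In particular, Ramsey patterns are finitely Ramsey.

Two classes of patterns are completely understood. By Lupini's theorem, a pattern made of generalized tetris operations is Ramsey exactly when $\max\{f(k),g(k)\}$ is the same for all $(f,g)\in P$. The patterns without sums, in which $g=0$ for all $(f,g)\in P$, are classified by the Graham--Rothschild theorem (Proposition \ref{prop:GR}). Our main result shows that one sum changes the situation. Completeness refers to computable many-one reductions.

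\begin{theorem}\label{thm:main}
The set of finitely Ramsey patterns is $\Pi^0_2$-complete. The set of Ramsey patterns is $\Pi^1_2$-complete. In particular, neither set is decidable. The same holds for the patterns in which $g=0$ for all pairs $(f,g)$ but one.
\end{theorem}

Both definitions are thus as simple as they can be. It also follows that the general form of the question of Barto\v{s}ov\'{a} and Kwiatkowska has a negative answer. In fact there is a very small counterexample. For $k=2$, let $\tau$ be the operation that exchanges $1$ and $2$, and let $\iota_a$ send both $1$ and $2$ to $a$.

\begin{theorem}\label{thm:example}
The pattern on $\FIN_2$ given by the three expressions
\[
\iota_1(b_i)+\tau(b_j),\qquad b_i+\iota_2(b_j),\qquad b_i+\tau(b_j)
\]
is finitely Ramsey but not Ramsey.
\end{theorem}

The proofs in \cite{Gowers,Lupini} produce a cofinite ultrafilter $\U$ on $\FIN_k$ for which $f(\U)+g(\U)$ is the same for all relevant pairs $(f,g)$; the notation is recalled in Section \ref{sec:words}. When this holds for all $(f,g)\in P$ we call $\U$ a \emph{witness} for $P$. It is also known that Gowers' theorem has primitive recursive bounds \cite{Tyros}, and that computable instances of Hindman's theorem have hyperarithmetic solutions \cite{BHS}. None of these features persists.

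\begin{theorem}\label{thm:wild}
\leavevmode
\begin{enumerate}
\item There is a Ramsey pattern that has no witness.
\item For every computable $\varphi:\omega\to\omega$ there is a Ramsey pattern $P$ such that $G_P(r,2)>\varphi(r)$ for infinitely many $r$.
\item There are a Ramsey pattern $P$ and a computable finite coloring such that $P(b_n)$ is not monochromatic for any hyperarithmetic infinite block sequence $(b_n)$.
\item If $\mathrm{ZFC}$ is consistent, then there is a Ramsey pattern that $\mathrm{ZFC}$ does not prove to be finitely Ramsey.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:wild} follow from a universality theorem, which translates a general class of computably presented partition statements into patterns. The main difficulty is that a pattern cannot ask for two objects to be equal. It can only ask for them to have the same color, and Ramsey-type theorems supply many such coincidences. We overcome this with computations in which any first error appears in two words, at positions that a single finite coloring tells apart. The resulting values of $k$ are large. We stress that patterns are finite lists: we make no undecidability claim about full spans under a monoid, which are the subject of \cite{Solecki,AC}.

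The closest earlier result that we know of is due to Farhangi, Jackson, and Mance \cite{FJM}. They reduce Hilbert's tenth problem to partition regularity of polynomial equations over various integral domains. A gap between finite and infinite partition regularity is well known for linear systems over $\mathbb N$ \cite{DHLL}. For a $\Pi^1_2$-complete problem of a similar flavor, whose instances are infinite objects, see \cite{GH}.

There are four more sections. Section \ref{sec:words} introduces reduced words and contains the proof of Theorem \ref{thm:example}. In Section \ref{sec:check} we construct the computations just mentioned. Section \ref{sec:universal} proves the universality theorem, and in Section \ref{sec:complexity} we deduce Theorems \ref{thm:main} and \ref{thm:wild}.

\section{Reduced words and ultrafilters}\label{sec:words}

It is convenient to replace $\{1,\ldots,k\}$ by an arbitrary finite alphabet $A$ with $0\notin A$. We write $\FIN(A)$ for the set of finitely supported functions $\omega\to A\cup\{0\}$. An operation from $A$ to $B$ is a map $A\cup\{0\}\to B\cup\{0\}$ that fixes $0$. When we describe an operation, the letters that are not mentioned are sent to $0$, or \emph{erased}.

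A word is \emph{reduced} if no two consecutive letters are equal. The finite reduced words over $A$ form a monoid $\Red(A)$, in which one concatenates and then merges equal neighbors. For $b\in\FIN(A)$, list the nonzero values of $b$ in order, and call a maximal constant stretch of this list a \emph{run}. Replacing each run by one letter gives a reduced word $[b]$. Operations act on reduced words in the obvious way. We have $[f(b)]=f([b])$, and $[b+b']=[b][b']$ if $\Supp(b)<\Supp(b')$. Passing to reduced words is a familiar step in connection with the Hales--Jewett theorem; see for instance \cite{KS}.

We use the following standard facts \cite[Chapter 2]{Todorcevic}. We write $(\U b)\,\phi(b)$ if $\{b:\phi(b)\}\in\U$. An ultrafilter $\U$ on $\FIN(A)$ is \emph{cofinite} if $(\U b)\ b(n)=0$ for every $n$. The cofinite ultrafilters form a compact space $\gamma(A)$. It is a monoid under the sum defined by
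\[
Z\in\U+\V\iff(\U b)(\V b')\ b+b'\in Z.
\]
The map $\U\mapsto\U+\V$ is continuous, but $\V\mapsto\U+\V$ in general is not. Every operation induces a continuous homomorphism, so it commutes with sums and with limits along ultrafilters.

Fix an idempotent cofinite ultrafilter on $\FIN_1$, and let $E(a)$ be its image under the operation $1\mapsto a$. Put $E(a_1\cdots a_n)=E(a_1)+\cdots+E(a_n)$. Since each $E(a)$ is idempotent, the map $E:\Red(A)\to\gamma(A)$ satisfies
\[
E(ww')=E(w)+E(w')\qquad\text{and}\qquad f(E(w))=E(f(w)).
\]

\begin{lemma}\label{lem:extract}
Let $\W_i$, for $i<\ell$, be cofinite ultrafilters on $\FIN_k$, where either $\ell$ is finite, or $\ell=\omega$ and all $\W_i$ are equal. Suppose that $Z\in f(\W_i)+g(\W_j)$ for all $(f,g)\in P$ and $i<j<\ell$. Then there is a block sequence $(b_n)$ of length $\ell$ in $\FIN_k$ with $P(b_n)\subset Z$.
\end{lemma}

\begin{proof}
Choose $b_j$ recursively, supported above the earlier terms, so that for all $(f,g)\in P$ we have $f(b_i)+g(b_j)\in Z$ for $i<j$, and $(\W_l b)\ f(b_j)+g(b)\in Z$ for $l>j$. These are finitely many conditions, and each holds for $\W_j$-almost every $b_j$.
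\end{proof}

The \emph{first-occurrence list} of a word is obtained by keeping only the first occurrence of each letter. The following is a reformulation of the Graham--Rothschild theorem.

\begin{proposition}\label{prop:GR}
Suppose that $g=0$ for all $(f,g)\in P$. Then $P$ is Ramsey if and only if it is finitely Ramsey, if and only if there is a word $w$ without repeated letters, containing $k$, such that the words $f(w)$ for $(f,0)\in P$ all have the same first-occurrence list.
\end{proposition}

\begin{proof}
If $P$ is finitely Ramsey, color each $b$ by the first-occurrence list of $[b]$. If $P(b_0,b_1)$ is monochromatic, then the color of $b_0$ is a suitable $w$.

Conversely, let $v$ be the common list. Call a surjection between finite linear orders \emph{rigid} if its values first occur in increasing order. Each $f$ restricts to a rigid surjection from the linear order $0w$ onto the linear order $0v$. By the Graham--Rothschild theorem \cite{GR}, for every $r$ there is $n$ such that, for every $r$-coloring of the rigid surjections $n\to 0v$, there is a rigid surjection $b:n\to0w$ whose compositions with rigid surjections $0w\to0v$ all have the same color. Apply this on infinitely many successive intervals of length $n$, and use the pigeonhole principle.
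\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Fix a finite coloring and $\ell\in\mathbb N$. Color $m\in\mathbb N$ by the color class that belongs to $E((12)^{m+1})$. By Hindman's theorem there are $m_0,\ldots,m_{\ell-1}\in\mathbb N$ such that all $m_i$ and all $m_i+m_j$ with $i<j$ have the same color. Let $w_i=(12)^{m_i}1$. On the pair $(w_i,w_j)$ the three expressions take the values
\[
(12)^{m_j+1},\qquad(12)^{m_i+1},\qquad(12)^{m_i+m_j+1}.
\]
Lemma \ref{lem:extract}, applied to $\W_i=E(w_i)$, shows that the pattern is finitely Ramsey.

For the second assertion, let $L(b)$ be the length of $[b]$. Let $\delta(b)$ be the number of runs of $b$ that begin at a position smaller than $L(b)$. Choose recursively $\psi:\omega\to\{0,1\}$ with $\psi(2L)\ne\psi(L+1)$ for all $L\geq2$. Color $b$ by the first and last letters of $[b]$, by $\psi(L(b))$, and by the parity of $\delta(b)$. Suppose that the pattern is monochromatic on an infinite block sequence $(b_n)$.

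Comparing the first two expressions shows that $[b_n]$ begins and ends with $1$ for $n\ge1$. It also contains $2$, so $L_n:=L(b_n)\ge3$. For $1\le i<j$, the last two expressions have reduced words of lengths $L_i+1$ and $L_i+L_j$. Hence $L_i\ne L_j$. We can therefore choose $j\geq1$ with $L_j\ge\min\Supp(b_0)$, and then $l>j$ with $\min\Supp(b_l)>L_j$. The reduced words of $\iota_1(b_0)+\tau(b_j)$ and $b_j+\iota_2(b_l)$ both have length $L_j+1$. The value of $\delta$ on the first function exceeds its value on the second by exactly one, a contradiction.
\end{proof}

\section{Computations that a coloring can check}\label{sec:check}

Fix four letters $\alpha,\beta,\circ,\bullet$, and write $\overline m$ for the reduced word $(\circ\bullet)^m$. Our aim in this section is to force a word to have the form $\overline m$, with $m$ in a prescribed decidable set, using only equalities of colors. The letters of a word $U$ are $U(0),U(1),\ldots$, and $U[m,n)$ denotes $U(m)\cdots U(n-1)$.

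\begin{definition}
Let $W=e_0e_1\cdots$ be an infinite reduced word over $C$. A \emph{track} of $W$ is a pair $(s,f)$, consisting of a finite word $s$ and an operation $f$ on $C$, such that omitting the zeros from $sf(e_0)f(e_1)\cdots$ leaves an infinite reduced word $U$. We let $\lambda(t)$ be the number of nonzero letters in $sf(e_0)\cdots f(e_{t-1})$. The track \emph{detects} $e\in C$ at time $t$ if
\[
f(e)\notin\{0,\ U(\lambda(t)-1),\ U(\lambda(t))\}.
\]
\end{definition}

We only use this notion when $\lambda(t)\ge1$. If a word $w$ begins with $W[0,t)e$ and the track detects $e$ at time $t$, then for every $z$ the reduced word $sf(w)z$ first differs from $U$ at position $\lambda(t)$. The construction below uses counter machines \cite{Minsky}. Its device of keeping a record of the computation is borrowed from reversible computing \cite{Bennett}.

\begin{lemma}\label{lem:machine}
From a decision procedure for $S\subset\mathbb N$ one can compute a finite alphabet $C$, a letter $e_0\in C$, a set $H\subset C\setminus\{e_0\}$, an operation $o$ from $C$ to $\{\circ,\bullet\}$, and pairs $(s_\rho,f_\rho)$ for $\rho=1,2,3,4$, such that the following hold for some computable infinite reduced word $W=e_0e_1\cdots$.
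\begin{enumerate}
\item The pair $(\emptyset,o)$ is a track with word $\circ\bullet\circ\bullet\cdots$. The words $o(W[0,T))$ with $e_{T-1}\in H$ are exactly the words $\overline m$ with $m\in S$.
\item The pairs $(s_\rho,f_\rho)$ are tracks. For $\rho=1,3$ we have $U_\rho=U_{\rho+1}$, the function $\lambda_{\rho+1}$ is strictly increasing, and $1\le\lambda_\rho(t)<\lambda_{\rho+1}(t)$ for $t\ge1$.
\item If $t\ge1$ and $e\in C\setminus\{e_{t-1},e_t\}$, then either tracks $1$ and $2$ both detect $e$ at time $t$, or tracks $3$ and $4$ both do.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a counter machine with two distinguished instructions, \emph{tick} and \emph{accept}, that runs forever as follows. For $m=1,2,\ldots$ it executes tick, decides whether $m\in S$, and executes accept if so. Store the counters as exponents of distinct primes in a single register $n$, initially equal to $1$; see \cite[Chapter 14]{Minsky}. Each instruction $p$ then has a prime $\pi$ and is of one of two kinds:
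\begin{itemize}
\item multiply $n$ by $\pi$ and go to $p^+$;
\item if $\pi\mid n$, divide $n$ by $\pi$ and go to $p^+$, and otherwise go to $p^-$.
\end{itemize}
Let $M$ be the product of the primes used, and $L$ the largest of them. The next instruction depends only on $p$ and on the residue $i$ of $n$ modulo $M$. Denote it by $p*i$.

We simulate the machine by an automaton with a queue. At each step it removes the first letter of the queue, changes its state, and appends a word. Its states are the pairs $(j,i)\in\mathbb Z_M^2$, and its rules in the state $(j,i)$ are as follows.
\[
\begin{array}{c|c|c}
\text{letter read}&\text{new state}&\text{word appended}\\ \hline
X_p&(j+1,i)&X'_p\\
Y_p&(j,i+j)&Y'_{p,j}\\
X'_p&(j-1,i)&(X_{p*i})^{a}\\
Y'_{p,i'}&(j,i-i')&Y_{p*i'}
\end{array}
\]
Here $a=\pi$ if $p$ is a multiplication. If $p$ is a division, then $a=0$ when $\pi\mid i$ and $\pi\nmid j$, and $a=1$ otherwise. Start in the state $(0,0)$ with queue $X_p^nY_p$. After $n+1$ steps the state is $(n,n)$ and the queue is $(X'_p)^nY'_{p,n}$. During the next $n$ steps $j$ takes the values $n,n-1,\ldots,1$. After one more step the state is $(0,0)$ and the queue is $X_{p'}^{n'}Y_{p'}$, where $(p',n')$ is the next configuration of the machine. Observe that every letter acts on the states as a permutation.

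Next we make the automaton keep a record. Add a blank letter $\square$, which acts trivially and appends nothing. Add to the state a clock in $\mathbb Z_{L+2}$, initially $0$, which increases by one at every step. Call a state \emph{idle} if its clock is $0$ or $L+1$. In an idle state every letter is treated as a blank. On reading $x$, the new automaton appends $xvx$, where $v$ is the word prescribed by these rules, padded with blanks to length $L$. The initial queue is $\square X_{p_0}Y_{p_0}\square^{L-1}$, where $p_0$ is the first instruction.

The initial queue and all appended words have length $L+2$, so the two outer copies of $x$ are later read in idle states. Hence the new automaton still simulates the machine. Every letter $x$ still acts on the states as a permutation $q\mapsto qx$.

Now replace each letter $x$ in the queue by two symbols $x^+x^-$, and put $K=2(L+2)$. Build a directed graph by joining, for every state $q$ and letter $x$, the vertex $q$ to the vertex $qx$ by a path of $K$ edges with new interior vertices. Let $C$ be the set of edges, and let $W$ be the infinite walk traced by the computation. On the path associated with $(q,x)$, define $f_3$ and $f_4$ as follows. The operation $f_3$ sends the first edge to $x^+$, sends the last edge to $x^-$, and erases the others. The operation $f_4$ sends the $K$ edges, in order, to the $K$ symbols appended. Thus $f_3$ and $f_4$ agree on first and last edges.

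Let $f_1$ and $f_2$ send an edge to its source and its target, respectively. Let $s_1$ and $s_3$ be empty, let $s_2$ be the initial state, and let $s_4$ be the initial queue, written in symbols. Then $U_1=U_2$ is the sequence of vertices visited, with $\lambda_1(t)=t$ and $\lambda_2(t)=t+1$. Also $U_3=U_4$ is the sequence of all symbols that pass through the queue. Its signs alternate, and $\lambda_3(t)\le t<K+t=\lambda_4(t)$. This gives (2).

For the paths associated with a non-idle state and the letter $Y_{\mathrm{tick}}$, let $o$ send the first edge to $\circ$ and the last edge to $\bullet$. Let $H$ consist of the last edges of the paths associated with a non-idle state and $Y_{\mathrm{accept}}$. This gives (1).

It remains to prove (3). If $e$ shares neither its source nor its target with $e_{t-1}$ or $e_t$, then tracks $1$ and $2$ detect it. Otherwise $e$ has the same source, or the same target, as some $e'\in\{e_{t-1},e_t\}$. Since $e\ne e'$, this vertex is a state. If it is the source, then $e$ and $e'$ are first edges associated with different letters. If it is the target, then they are last edges, and the letters are again different because letters act injectively.

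In both cases, for $\rho=3,4$, the symbols $f_\rho(e)$ and $f_\rho(e')$ are different and have the same sign. One of $U_\rho(\lambda_\rho(t)-1)$ and $U_\rho(\lambda_\rho(t))$ equals $f_\rho(e')$, and the other has the opposite sign. So tracks $3$ and $4$ detect $e$.
\end{proof}

\begin{lemma}\label{lem:sound}
There is a computable finite coloring $\kappa_S$ of reduced words with the following property. Suppose that $w\in\Red(C)$ begins with $e_0$ and ends with a letter of $H$, and that $z_1,\ldots,z_4$ are any words. If $s_\rho f_\rho(w)z_\rho$ and $s_{\rho+1}f_{\rho+1}(w)z_{\rho+1}$ have the same color for $\rho=1,3$, then $o(w)=\overline m$ for some $m\in S$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:machine}(2), for $\rho=1,3$ we can define recursively $\psi_\rho:\omega\to\{0,1\}$ such that $\psi_\rho(\lambda_{\rho+1}(t))\ne\psi_\rho(\lambda_\rho(t))$ for all $t\ge1$. For each of these two values of $\rho$, the color of a word records whether it is an initial segment of $U_\rho$. If it is not, the color also records the value of $\psi_\rho$ at the first position where the word differs from $U_\rho$.

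By Lemma \ref{lem:machine}(1) it suffices to show that $w$ is an initial segment of $W$. Otherwise $w$ begins with $W[0,t)e$, where $t\ge1$ and $e\ne e_t$. Also $e\ne e_{t-1}$, because $w$ is reduced. So for some $\rho\in\{1,3\}$ the tracks $\rho$ and $\rho+1$ detect $e$ at time $t$. The two corresponding words first differ from $U_\rho$ at the positions $\lambda_\rho(t)$ and $\lambda_{\rho+1}(t)$, and hence have different colors.
\end{proof}

We now gather $w$ and the words $s_\rho,z_\rho$ into a single word. The \emph{gadget} for $S$ is an alphabet $A_S$, partitioned into the following \emph{classes}, in this order:
\begin{itemize}
\item one singleton class for each position in $s_1,s_2,s_3,s_4$;
\item the class $C$;
\item for $\rho=1,\ldots,4$, a new copy $Z_\rho$ of the alphabet of track $\rho$.
\end{itemize}
Let $F_\rho$ be the operation on $A_S$ that sends each position of $s_\rho$ to the letter there, agrees with $f_\rho$ on $C$, and sends each letter of $Z_\rho$ to its original. Let $\eta$ send $e_0$ to $\alpha$, the letters of $H$ to $\beta$, and the other letters of $C$ to $\circ$. We also regard $o$ as an operation on $A_S$.

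The next lemma is a converse to Lemma \ref{lem:sound}. Its second case is needed because, as in the proof of Theorem \ref{thm:example}, a coloring can compare the length of a word with the positions of its letters.

\begin{lemma}\label{lem:complete}
Let $\mathcal X$ be either $E(\overline m)$ with $m\in S$, or
\[
E(\overline x)+\lim_{y\to\mathcal Y}E(\overline y),
\]
where $x\in\mathbb N$ and $\mathcal Y$ is a nonprincipal ultrafilter on $\mathbb N$ with $(\mathcal Yy)\ x+y\in S$. Then there is $\G\in\gamma(A_S)$ such that:
\begin{enumerate}
\item $o(\G)=\mathcal X$;
\item $F_1(\G)=F_2(\G)$ and $F_3(\G)=F_4(\G)$;
\item $\eta(\G)=E(\alpha)+\eta(\G)+E(\beta)$;
\item if an operation $f$ is constant on each class, with successive values $a_1,\ldots,a_h$, then $f(\G)=E(a_1\cdots a_h)$, zeros being omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the word that lists the singleton classes in order. Given $T$ and $\ell_\rho>\lambda_\rho(T)$, let $z_\rho$ be the copy of $U_\rho[\lambda_\rho(T),\ell_\rho)$ over $Z_\rho$, and put $z=z_1z_2z_3z_4$.

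In the first case choose $T$ with $e_{T-1}\in H$ and $o(W[0,T))=\overline m$, and take all $\ell_\rho$ equal and large. Then $\G=E(sW[0,T)z)$ is as required.

In the second case choose $t_0$ with $o(W[0,t_0))=\overline x$. For $\mathcal Y$-almost every $y$ choose $T=T(y)$ with $e_{T-1}\in H$ and $o(W[0,T))=\overline{x+y}$. Each $\lambda_\rho$ is nondecreasing and has cofinite range, so for large $m_\rho$ we can choose $t_\rho$ with $\lambda_\rho(t_\rho)=m_\rho$. Fix a nonprincipal ultrafilter on $\omega$, and take all limits over the variables $m_\rho$ and $\ell_\rho$ along it. Define
\begin{align*}
\G_4&=\lim_{\ell_4}E\big(W[t_4,T(y))\,z\big),\\
\G_\rho&=\lim_{\ell_\rho}\big(E(W[t_\rho,t_{\rho+1}))+\G_{\rho+1}\big)\qquad(\rho=3,2,1),\\
\G&=\lim_{m_1}\lim_{m_2}\lim_{m_3}\lim_{m_4}\Big(E(sW[0,t_0))+\lim_{y\to\mathcal Y}\big(E(W[t_0,t_1))+\G_1\big)\Big).
\end{align*}
Here each $\G_\rho$ depends on the variables that are not yet bound. Every variable may be assumed large compared with those bound further out. Thus $t_0<t_1<\cdots<t_4<T(y)$ and $\ell_\rho>\lambda_\rho(T(y))$, and the definition makes sense. To compute the image of $\G$ under an operation, we apply the operation to each word, drop the limits of constant expressions, and merge adjacent terms $E(\cdot)$.

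Under $F_\rho$ the innermost word becomes $U_\rho[\lambda_\rho(t_4),\ell_\rho)$. It depends neither on $y$ nor on $\ell_\sigma$ for $\sigma\ne\rho$, so these limits disappear. After merging, the limits over $m_\sigma$ for $\sigma\neq\rho$ disappear too. We are left with
\[
F_\rho(\G)=\lim_m\Big(E(U_\rho[0,m))+\lim_\ell E(U_\rho[m,\ell))\Big).
\]
This depends only on $U_\rho$, which proves (2).

If $f$ is $o$ or $\eta$, then $f$ erases $s$ and $z$, and the same procedure gives
\[
f(\G)=E\big(f(W[0,t_0))\big)+\lim_{y\to\mathcal Y}E\big(f(W[t_0,T(y)))\big).
\]
For $f=o$ this is (1). For $f=\eta$ the first word begins with $\alpha$ and the second ends with $\beta$. Hence (3) follows from the continuity of $\U\mapsto\U+E(\beta)$. Finally, for $f$ as in (4) all the limits disappear.
\end{proof}

\section{A universality theorem for patterns}\label{sec:universal}

A \emph{partition problem} consists of computable functions $u,v:\omega\to\omega$ and a decidable relation $R\subset\{(m,n)\in\omega^2:m<n\}$. Given a finite coloring $\chi$ of $\omega$, we call $n$ \emph{$\chi$-good} if $\chi(u(n))=\chi(v(n))$. A \emph{chain} is an infinite sequence $(n_i)$ with $n_i\mathrel Rn_j$ for all $i<j$. The problem is \emph{true} if for every finite coloring $\chi$ there is a chain of $\chi$-good numbers.

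\begin{theorem}\label{thm:universal}
From programs for a partition problem one can compute a pattern $P$, in which $g=0$ for all pairs but one, and a computable map $\nu:\FIN_k\to\omega$, with the following properties.
\begin{enumerate}
\item For every finite coloring $\chi$ of $\omega$ there is a finite coloring of $\FIN_{\le k}$, computable from $\chi$, for which the following holds. If $(b,b')$ is a block sequence in $\FIN_k$ and $P(b,b')$ is monochromatic, then $\nu(b)$ is $\chi$-good. If in addition $P(b',b'')$ is monochromatic for some block sequence $(b',b'')$, then $\nu(b)\mathrel R\nu(b')$.
\item If the problem is true, then $P$ is Ramsey.
\end{enumerate}
In particular, $P$ is Ramsey if and only if the problem is true.
\end{theorem}

We first describe the pattern. A number $n$ will be represented by the four lengths
\begin{equation}\label{eq:xi}
\xi_1(n)=16^{u(n)},\qquad\xi_2(n)=16^{v(n)},\qquad\xi_3(n)=4\cdot16^n,\qquad\xi_4(n)=8\cdot16^n.
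\end{equation}
Consider the six decidable sets
\begin{gather*}
S_1=S_2=\{16^n:n\in\omega\},\qquad S_3=\{4\cdot16^n:n\in\omega\},\qquad S_4=\{8\cdot16^n:n\in\omega\},\\
S_5=\{\xi_1(n)+\cdots+\xi_4(n):n\in\omega\},\qquad S_6=\{\xi_3(m)+\xi_4(n):m\mathrel Rn\}.
\end{gather*}
Take disjoint gadgets for these sets, and write $o_1,\ldots,o_6$ for their operations $o$. Let $A$ be the alphabet with the following classes, in this order: $\{\alpha\}$, four new classes $\{\circ_i,\bullet_i\}$ for $i=1,\ldots,4$, the classes of the six gadgets, and $\{\beta\}$. Let $B$ consist of $\alpha,\beta,\circ,\bullet$ and the letters of all the tracks.

Let $\theta_i$ be the operation $\circ_i\mapsto\circ$, $\bullet_i\mapsto\bullet$. Let $\pi_\alpha$ and $\pi_\beta$ be the operations $\alpha\mapsto\alpha$ and $\beta\mapsto\beta$. If two operations $f,f'$ are nonzero on disjoint sets of letters, we write $f\cup f'$ for the operation that combines them. We list some formal equations between operations from $A$ to $B$.
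\begin{itemize}
\item[(E1)] $(\alpha\mapsto\beta)\approx\pi_\beta$.
\item[(E2)] $(D\mapsto\alpha,\ D'\mapsto\beta)\approx\pi_\alpha\cup\pi_\beta$, whenever $D'$ is the class following the class $D$.
\item[(E3)] $F_1\approx F_2$, $F_3\approx F_4$, and $\eta\approx\pi_\alpha\cup\eta\cup\pi_\beta$, for each of the six gadgets.
\item[(E4)] $\theta_i\approx o_i$ for $i=1,\ldots,4$, and $\theta_1\cup\theta_2\cup\theta_3\cup\theta_4\approx o_5$.
\item[(E5)] $\theta_1\approx\theta_2$.
\item[(E6)] $(\pi_\alpha\cup\theta_3,\ \theta_4\cup\pi_\beta)\approx\pi_\alpha\cup o_6\cup\pi_\beta$.
\end{itemize}
The left side of (E6) is a pair $(f,g)$, whose value at $(b,b')$ is $f(b)+g(b')$. Every other side is a single operation $f$, which we identify with the pair $(f,0)$. Number the equations from $1$ to $N$, with (E6) last.

We merge these equations into a single pattern. For $i=1,\ldots,N$ take two new copies $B_i$ and $B_i'$ of $B$. A superscript $(i)$ denotes transport from $B$ to $B_i$. Identify the union of $A$ and all these copies with $\{1,\ldots,k\}$, in such a way that the letter $\beta\in A$ is $k$. For each side $(f,g)$ of the $i$-th equation, $P$ contains the following pair $(\hat f,\hat g)$.
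\begin{itemize}
\item The operation $\hat f$ fixes the letters of $B_j$ for $j<i$, sends $a\in A$ to $f(a)^{(i)}$, and sends each letter of $B_j'$ to its copy in $B_j$ for $j>i$.
\item The operation $\hat g$ sends $a\in A$ to $g(a)^{(i)}$.
\end{itemize}
Finally, let $\nu(b)=n$ if $[\theta_3(b)]=\overline{\xi_3(n)}$, and $\nu(b)=0$ if there is no such $n$.

\begin{proof}[Proof of Theorem \ref{thm:universal}(1)]
Let $\kappa$ be the finite coloring of $\Red(B)$ that records the following data about a word:
\begin{itemize}
\item its first and last letters, and its colors under $\kappa_{S_1},\ldots,\kappa_{S_6}$;
\item whether erasing all letters but $\alpha,\beta$ gives $\beta$, gives $\alpha\beta$, or gives neither;
\item for each $i$, whether erasing all letters but $\circ,\bullet$ gives $\overline m$ with $m\in S_i$;
\item the value $\chi(j)$, if the word is $\overline{16^j}$.
\end{itemize}
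Color an element of $\FIN_{\le k}$ by recording, for each $i\le N$, the $\kappa$-color of the reduced word left after erasing all letters outside $B_i$. Suppose that $P(b,b')$ is monochromatic. Then, at $(b,b')$, the two sides of each equation have reduced words of the same $\kappa$-color.

Let $w$ be the reduced word obtained from $b$ by erasing the letters outside $A$. It contains $\beta$, so by (E1) it contains $\alpha$. Keeping only $\alpha$ and $\beta$ in the left side of (E6) therefore gives $\alpha\beta$. The same must hold for the right side, that is, $(\pi_\alpha\cup\pi_\beta)(w)=\alpha\beta$. Now (E2) shows that $w$ is a concatenation of nonempty words, one over each class, in the order of the classes.

Fix a gadget, and let $w_C$ be the part of $w$ over its class $C$. The equation for $\eta$ shows that $w_C$ begins with $e_0$ and ends in $H$. Moreover $F_\rho(w)$ has the form $s_\rho f_\rho(w_C)z_\rho$. By (E3) and Lemma \ref{lem:sound}, for each $i\le 6$ we have $o_i(w)=\overline m$ for some $m\in S_i$.

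By (E4) it follows that $\theta_i(w)=\overline{x_i}$ with $x_i\in S_i$ for $i\le4$, and that $x_1+\cdots+x_4\in S_5$. Thus $x_1+\cdots+x_4=\xi_1(n)+\cdots+\xi_4(n)$ for some $n$. Comparing binary expansions gives
\[
x_3=\xi_3(n),\qquad x_4=\xi_4(n),\qquad\{x_1,x_2\}=\{\xi_1(n),\xi_2(n)\}.
\]
Hence $n=\nu(b)$, and $n$ is $\chi$-good by (E5).

If $P(b',b'')$ is also monochromatic, then the same analysis applies to $b'$. Keeping only $\circ$ and $\bullet$ in (E6), we obtain $\xi_3(\nu(b))+\xi_4(\nu(b'))\in S_6$. This means that $\nu(b)\mathrel R\nu(b')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}(2)]
Call a pair $(n,\V)$ \emph{admissible} if $\V$ is a nonprincipal ultrafilter on $\omega$ and $(\V n')\ n\mathrel Rn'$. For such a pair write $\xi_i=\xi_i(n)$ as in \eqref{eq:xi}. Apply Lemma \ref{lem:complete} to the six gadgets, with $\mathcal X$ equal respectively to
\[
E(\overline{\xi_1}),\ \ldots,\ E(\overline{\xi_4}),\qquad E(\overline{\xi_1+\cdots+\xi_4}),\qquad E(\overline{\xi_3})+\lim_{n'\to\V}E(\overline{\xi_4(n')}).
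\]
Let $\G^1,\ldots,\G^6$ be the resulting ultrafilters, and put
\[
\U_{n,\V}=E\big(\alpha(\circ_1\bullet_1)^{\xi_1}\cdots(\circ_4\bullet_4)^{\xi_4}\big)+\G^1+\cdots+\G^6+E(\beta)\in\gamma(A).
\]
We assign to each side of each equation a \emph{value} at $(n,\V)$, which is an element of $\Gamma:=\gamma(B)$. The value of a single operation $f$ is $f(\U_{n,\V})$. The value of the left side of (E6) is
\begin{equation}\label{eq:last}
E(\alpha\,\overline{\xi_3})+\lim_{n'\to\V}E(\overline{\xi_4(n')}\,\beta).
\end{equation}
The two sides of every equation other than (E5) have the same value. For (E1) and (E2) this follows from Lemma \ref{lem:complete}(4), for (E3) from parts (2) and (3), and for (E4) and (E6) from part (1). The two values in (E5) are $E(\overline{16^{u(n)}})$ and $E(\overline{16^{v(n)}})$.

Now regard $\Gamma$ as a discrete set. We claim that there are ultrafilters $\mathfrak p_1,\ldots,\mathfrak p_N$ on $\Gamma$ with the following property.
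\begin{itemize}
\item[$(*)$] Whenever $Y_i\in\mathfrak p_i$ for all $i$, there is $\V$ such that, for $\V$-almost every $n$, the pair $(n,\V)$ is admissible and, for all $i$, both values of the $i$-th equation lie in $Y_i$.
\end{itemize}
For a finite partition $\Theta$ of $\Gamma$, let $X_\Theta$ be the set of $(q_1,\ldots,q_N)\in\Gamma^N$ such that the conclusion of $(*)$ holds when $Y_i$ is the cell of $q_i$. This set is nonempty. Indeed, let $\chi(j)$ be the cell of $E(\overline{16^j})$, and let $\V$ be a nonprincipal ultrafilter containing a chain of $\chi$-good numbers. For $n$ in the chain, $(n,\V)$ is admissible and the two values of each equation lie in one cell. These cells are constant on a set in $\V$.

The sets $X_\Theta$ decrease under refinement, so some ultrafilter on $\Gamma^N$ contains all of them. Let $\mathfrak p_1,\ldots,\mathfrak p_N$ be its projections. If $Y_i\in\mathfrak p_i$ and $\Theta$ is generated by the $Y_i$, then $X_\Theta$ meets $Y_1\times\cdots\times Y_N$. This proves the claim.

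Fix a finite coloring of $\FIN_{\le k}$. Given a color class $Z$, call $(q_1,\ldots,q_i)\in\Gamma^i$ \emph{large} if
\[
(\mathfrak p_{i+1}q_{i+1})\cdots(\mathfrak p_Nq_N)\quad Z\in q_1^{(1)}+\cdots+q_N^{(N)}.
\]
Choose $Z$ so that the empty tuple is large. A large tuple of length $i<N$ remains large when extended by $\mathfrak p_{i+1}$-almost any element. So we can successively define
\[
Y_i=\{q\in\Gamma:(d_1,\ldots,d_{i-1},q)\text{ is large}\}\in\mathfrak p_i
\]
and choose $d_i\in Y_i$. Let $\V$ be given by $(*)$.

For $\V$-almost every $n$ we can then choose $d_{n,2},\ldots,d_{n,N}\in\Gamma$ so that all the tuples
\begin{equation}\label{eq:large}
(d_1,\ldots,d_{i-1},q,d_{n,i+1},\ldots,d_{n,N})
\end{equation}
are large, where $i\le N$ and $q$ is either value of the $i$-th equation at $(n,\V)$. Indeed, we choose them in order, and $d_{n,j}$ only has to extend finitely many large tuples of length $j-1$. Let $d'_{n,j}$ be the copy of $d_{n,j}$ over $B'_j$, and put
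\[
\W_n=d_1^{(1)}+\cdots+d_N^{(N)}+\U_{n,\V}+d'_{n,2}+\cdots+d'_{n,N},\qquad\W=\lim_{n\to\V}\W_n.
\]
Then $\W$ is a cofinite ultrafilter concentrated on $\FIN_k$.

Suppose that $(\hat f,0)\in P$ comes from a side of the $i$-th equation, with value $q$ at $(n,\V)$. Then $\hat f(\W_n)$ is the sum associated with the tuple \eqref{eq:large}. Hence $Z\in\hat f(\W_n)$ for $\V$-almost every $n$, and so $Z\in\hat f(\W)$. For the remaining pair $(\hat f,\hat g)\in P$ we have
\[
\hat f(\W_n)+\hat g(\W)=d_1^{(1)}+\cdots+d_{N-1}^{(N-1)}+q^{(N)},
\]
where $q$ is the value \eqref{eq:last}. This contains $Z$ for $\V$-almost every $n$. By continuity of the sum in its left argument, $Z\in\hat f(\W)+\hat g(\W)$. Lemma \ref{lem:extract} now gives an infinite block sequence $(b_n)$ with $P(b_n)\subset Z$.
\end{proof}

\section{The complexity of Gowers' theorem}\label{sec:complexity}

We refer to \cite{Rogers} for the facts from computability theory used below. We also need Lov\'{a}sz's theorem on Kneser graphs \cite{Lovasz}: if $n\ge2m\ge2$ and the $m$-element subsets of an $n$-element set are colored with at most $n-2m+1$ colors, then two disjoint subsets have the same color.

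\begin{lemma}\label{lem:tree}
From a nonempty decidable tree $T$ on $2\times\omega$ one can compute a partition problem that is true if and only if for every $x\in2^\omega$ there is $y\in\omega^\omega$ such that $(x,y)$ is a branch of $T$.
\end{lemma}

\begin{proof}
An \emph{approximation} consists of:
\begin{itemize}
\item a nonempty finite list $(\sigma_i,\tau_i)_{i<s}$ of nodes of $T$, all of the same length $j$;
\item an integer $h\ge j$, and disjoint sets $K,K'\subset\{0,1\}^h$ such that every string of length $h$ outside $K\cup K'$ extends some $\sigma_i$.
\end{itemize}
The approximations form an infinite decidable set, which we enumerate computably without repetitions. For the $n$-th approximation, let $u(n)$ and $v(n)$ be the codes of $(h,K)$ and $(h,K')$. Put $m\mathrel Rn$ if $m<n$, the two lists have the same size $s$, and each node of the $n$-th list properly extends the corresponding node of the $m$-th.

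Suppose that the problem is true, and fix $x\in2^\omega$. Color the code of $(h,K)$ according to whether $x|h\in K$. Since $K$ and $K'$ are disjoint, a good approximation satisfies $x|h\notin K\cup K'$. Hence $x$ extends one of its strings $\sigma_i$. Along a chain of good approximations, the same index $i$ works infinitely often. The union of the $i$-th nodes is then a branch of the form $(x,y)$.

Conversely, assume that every $x$ lies on a branch, and let $\chi$ be an $r$-coloring. For all large $h$, Lov\'{a}sz's theorem gives disjoint $K_h,K'_h\subset\{0,1\}^h$ of size $2^{h-1}-r$ such that $(h,K_h)$ and $(h,K'_h)$ have the same color. List the remaining strings as $\zeta_{h,i}$ for $i<2r$. By compactness, along an infinite set of values of $h$, each $\zeta_{h,i}$ converges to some $x_i\in2^\omega$. Choose branches $(x_i,y_i)$.

For every $j$ there is $h\geq j$ such that $\zeta_{h,i}$ extends $x_i|j$ for all $i$. The nodes $(x_i|j,y_i|j)$, together with $h,K_h,K'_h$, form a $\chi$-good approximation. A subsequence of these approximations with increasing indices is a chain.
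\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By their definitions, being finitely Ramsey is a $\Pi^0_2$ property and being Ramsey is a $\Pi^1_2$ property. By Kleene's normal form theorem, membership in any $\Pi^1_2$ subset of $\omega$ reduces computably to the condition on trees in Lemma \ref{lem:tree}. Hence Lemma \ref{lem:tree} and Theorem \ref{thm:universal} show that the set of Ramsey patterns is $\Pi^1_2$-complete.

Let $D_e$ be the $e$-th computably enumerable set, and let $D_{e,t}$ be its part enumerated by stage $t$. The set of $e$ for which $D_e$ is infinite is $\Pi^0_2$-complete. Given $e$, let $(u(n),v(n))=(i,j)$ if $n$ codes a triple $(i,j,t)$ with $i<j\le|D_{e,t}|$, and let $(u(n),v(n))=(0,1)$ otherwise. Let $R$ be the relation $<$, and let $P_e$ be the pattern given by Theorem \ref{thm:universal}.

If $D_e$ is infinite, then every finite coloring has infinitely many good numbers. So $P_e$ is Ramsey, and hence finitely Ramsey. If $D_e$ is finite, then some finite coloring has no good number. By Theorem \ref{thm:universal}(1), $G_{P_e}(r,2)$ then fails to exist for all large $r$, and $P_e$ is not finitely Ramsey.
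\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
(1) Enumerate the triples $(i,j,t)\in\omega^3$ with $i<j$, and let $u(n),v(n)$ be the first two entries of the $n$-th triple. Put $m\mathrel Rn$ if $m<n$ and $(u(m),v(m))=(u(n),v(n))$. This problem is true by the pigeonhole principle, so its pattern $P$ is Ramsey.

Suppose that $\U$ is a witness for $P$. For every finite coloring we have $(\U b)(\U b')$ $P(b,b')$ is monochromatic. By Theorem \ref{thm:universal}(1), the ultrafilter $\V=\nu(\U)$ satisfies $(\V m)(\V n)\ m\mathrel Rn$, and for every $\chi$ it contains the set of $\chi$-good numbers. The first property shows that $(u(n),v(n))$ equals a fixed pair $(i,j)$ for $\V$-almost every $n$. This contradicts the second property for any $\chi$ with $\chi(i)\ne\chi(j)$.

(2) Suppose that the assertion fails for $\varphi$, and let $P_e$ be as in the previous proof. Then $D_e$ is infinite if and only if, for all sufficiently large $r$, the number $G_{P_e}(r,2)$ exists and is at most $\varphi(r)$. For given $e$ and $r$ this inequality can be decided by a finite search. Thus a $\Pi^0_2$-complete set would be $\Sigma^0_2$, which is impossible.

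(3) By a theorem of Kleene, there is a decidable tree on $\omega$ that has a branch but no hyperarithmetic branch. Enumerate its nodes computably without repetitions. Let $u=v=0$, and put $m\mathrel Rn$ if $m<n$ and the $n$-th node properly extends the $m$-th. The problem is true, so its pattern $P$ is Ramsey. Take the computable coloring that Theorem \ref{thm:universal}(1) provides for a constant $\chi$. If $P(b_n)$ is monochromatic for an infinite block sequence $(b_n)$, then $(\nu(b_n))$ is a chain. Hence $(b_n)$ computes a branch.

(4) Let $D_e$ be the set of $t$ such that $\mathrm{ZFC}$ has no proof of a contradiction with code below $t$. The arguments above, which are carried out in $\mathrm{ZFC}$, show that $P_e$ is Ramsey if $\mathrm{ZFC}$ is consistent, and is not finitely Ramsey otherwise. The assertion follows from G\"odel's second incompleteness theorem.
\end{proof}

\end{document}
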